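\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Born probabilities from outcome counting when the Hamiltonian
does not commute with the pointer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Weissman's deterministic non-linear branching law makes numbers of worlds
proportional to quantum measure when the ordinary quantum dynamics is
neglected. Here that dynamics is included. Suppose it moves a probability of
at most $\epsilon$ out of a pointer subspace per branching time. For a fixed
number of pointer subspaces and a badly approximable logarithmic splitting
ratio, the counts then obey the Born rule at all late times to within
$O(\epsilon^{1/3})$, and the exponent cannot be improved. The restriction to
small $\epsilon$ is then removed. Within a class of threshold laws,
time-averaged counts give the Born rule for every Hamiltonian if and only if
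all branching events produce the same scaled entropy. A law with one extra
number per world needs no averaging: its error with $N$ worlds is
$O(\ln N/N)$ for every Hamiltonian that preserves the measurement record.

\section{Introduction}

If probabilities in a theory without collapse are fractions of worlds, the
number of worlds showing a given outcome should not depend on what happens in
those worlds afterwards. Weissman [1] proposed a mechanism for this. A world,
or sub-branch, splits whenever its measure in a pointer subspace reaches a
threshold which falls exponentially in time. All outcomes should then acquire
the same mean measure per sub-branch, so that counts become proportional to
measures.

The argument in [1] neglects motion between pointer subspaces. Weissman
identified that motion as the main difficulty and proposed a small-commutator
condition, his equation (8), under which it should be harmless. He left open
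whether a small disturbance at each event stays small after arbitrarily many
events, how large the resulting violation of the Born rule is, and what can be
done when the condition fails.

I shall answer these questions for a complete orthogonal set of pointer
subspaces. After reviewing related work and stating the results, I shall
follow the history of a single sub-branch. A three-state model will then show
that the violation can be much larger than the disturbance, and a general
estimate will show that this model has the worst possible exponent. Finally I
shall give branching laws which need no smallness condition.

\section{Background: Counting with and without ordinary dynamics}

Under linear dynamics, counting gives the wrong probabilities [2], and later
branching on one outcome alters the count for an earlier experiment [3].
Saunders [4] recovers the Born rule by defining the branches to be counted as
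components of equal norm. Hanson [5] and Weidner [6] obtain it dynamically, by
discarding branches below a cutoff. In their models the later branching
statistics are prescribed, and are the same on each outcome. In the present
problem the Hamiltonian affects the branching, and may do so differently on
different outcomes.

When the Hamiltonian commutes with the pointer operators, Weissman's process is
Kakutani's interval splitting [7]. The convergence conjectured in [1] then
follows from the renewal theorem [8, 9]. For badly approximable ratios, Drmota
and Infusino [10] bounded the error by a quantity which in our variables is
$O((\ln t/t)^{1/4})$. Related rates are obtained in [11, 12]. I borrow from
this literature the connection between slowly decaying modes and rational
approximation. Those works rely on an exact renewal equation. A general
Hamiltonian destroys that equation, since the splitting then depends on the
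time and on the state of each sub-branch.

\section{The model and the results}

Set $\hbar$ and the growth time $\tau$ of [1] equal to one. Let
$P_1,\ldots,P_K$, $K\ge2$, be orthogonal projectors with sum 1. They may have
any rank, so an environment can be included. The ordinary dynamics is a
strongly continuous unitary propagator $U(t,s)$.

The state is a finite sum $\sum_i\psi_i\otimes|i\rangle$ with orthonormal
labels. Each term is a sub-branch, of measure $\|\psi_i\|^2$. I absorb the
prefactor of the pointer operators into the state, so the total measure $W$
need not be one. Between events each $\psi_i$ follows $U$. When
$M_\gamma=e^t\|P_\gamma\psi\|^2$ reaches one on a sub-branch, the algorithm of
[1] acts:
\begin{equation}\label{rule}
\psi\otimes|i\rangle\ \to\
\bigl(\psi-(1-\sqrt{1-Z}\,)P_\gamma\psi\bigr)\otimes|i\rangle
+\sqrt Z\,P_\gamma\psi\otimes|{\rm new}\rangle ,
\end{equation}
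with $0<Z<1$ fixed. I call the first term the parent and the second its child.
Write
\[
a=-\ln Z,\quad b=-\ln(1-Z),\quad \alpha=a/b,\quad
h(p)=-p\ln p-(1-p)\ln(1-p).
\]
Let $\delta_k$ be the distance from $k\alpha$ to the nearest integer. The ratio
$\alpha$ is {\em badly approximable} if $\inf_{k\ge1}k\delta_k>0$. The golden
ratio used in [1] is an example.

Let a measurement be complete at $t=0$. Each sub-branch present then is assumed
to have all $M_\gamma<1$ and measure at least $\min(Z,1-Z)$. The latter holds
for any sub-branch which has taken part in an event. A {\em record} is a sum
$R$ of some of the $P_\gamma$ which commutes with $U(t,s)$ for $t,s\ge0$. Its
measure $W_R=\sum_i\|R\psi_i\|^2$ is conserved. Let $N(t)$ be the number of
sub-branches and $N_R(t)$ the number with $R\psi_i=\psi_i$. The violation of
the Born rule is
\[
\Delta_R(t)=\frac{N_R(t)}{N(t)}-\frac{W_R}{W}.
\]

I say that the {\em leakage} is at most $\epsilon$ if
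\begin{equation}\label{leak}
\|(1-P_\gamma)U(t,s)P_\gamma\|^2\le\epsilon
\qquad\mbox{for all $\gamma$ and $|t-s|\le1$.}
\end{equation}
Since both time orders are included, this is equivalent to
$\|[U(t,s),P_\gamma]\|^2\le\epsilon$. It follows from
\begin{equation}\label{comm}
\|[H(t),P_\gamma]\|^2\le\epsilon\qquad\mbox{for all $\gamma$ and $t$,}
\end{equation}
which is the uniform version of Weissman's condition. The first two results
concern the unmodified algorithm (\ref{rule}). Until Section 7, the positive
constants $c,C$ and those implied by $O(\cdot)$ depend only on $Z$.

\medskip\noindent{\bf I.} {\em If $\alpha$ is irrational, then
$\limsup_{t\to\infty}|\Delta_R(t)|$ tends to zero with $\epsilon\ln K$,
uniformly over dynamics obeying (\ref{leak}), initial states and records. If
$\alpha$ is badly approximable, then for all $t\ge1+\ln K$,}
\begin{equation}\label{main}
|\Delta_R(t)|\le C\left[\epsilon^{1/3}+(\epsilon\ln K)^{1/2}
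+(t-\ln K)^{-1/2}\right].
\end{equation}

\noindent{\bf II.} {\em For every irrational $\alpha$ and all small $\epsilon$
there are three-state systems in which $\limsup_{t\to\infty}|\Delta_R(t)|$ is
at least

(a) $c\,\epsilon^{1/3}$, with (\ref{leak}) satisfied;

(b) $c\,(\epsilon/\ln(1/\epsilon))^{1/2}$, with (\ref{comm}) satisfied;

(c) $c\,\epsilon\ln(1/\epsilon)$, with (\ref{comm}) satisfied and $H$ constant.

\noindent The bias in (c) survives time averaging.}

\medskip
Exact Born probabilities therefore require a different law. Such laws are the
subject of results III and IV in Section 7.

\section{The history of one sub-branch}

Assume (\ref{leak}) with $\epsilon>0$ small, and put $L=\ln(1/\epsilon)$. As in
the theory of general branching processes [13], I describe a sub-branch by the
ages at which it has children.

A child born at time $s$ lies in one pointer subspace, with projector $P$, and
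has measure $Ze^{-s}$. Let $\phi(x)$ be its vector at age $x$, divided by its
norm at birth. Its own children appear at ages $a\le X_1\le X_2\le\cdots$, and
the $n$th removes $e^{-X_n}$ from $\|\phi\|^2$. The threshold enforces
$\|P_\gamma\phi(x)\|^2\le e^{-x}/Z$. Hence
\begin{equation}\label{tail}
\nu=\sum_n e^{-X_n}\delta_{X_n}\quad\mbox{has total mass one, and}\quad
\nu((x,\infty))\le Ke^{-x}/Z ,
\end{equation}
where $\delta_{X_n}$ denotes a point mass. Without leakage the ages are
$x_n=a+(n-1)b$. Call the corresponding measure $\nu_0$. Its mean is
$\bar x=h(Z)/Z$.

{\em There is an integer $J$, with $x_J=L+O(1)$, such that the first $J$ events
of every child occur in its own pointer subspace. Up to age $X_J$ one has
$\|\phi(x)\|^2\le Ce^{-x}$ and $\|(1-P)\phi(x)\|^2\le C\epsilon$. Moreover,
with $\ell=\|(1-P)\phi(X_J)\|^2$,}
\begin{align}
d_n:=X_n-x_n&=O(\epsilon e^{x_n/2})\qquad(n\le J),\label{shift}\\
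\sum_{n>J}e^{-X_n}-\sum_{n>J}e^{-x_n}&=\ell+O(\epsilon^{3/2}).\label{late}
\end{align}
In particular the late atoms, those with $n>J$, lie beyond $L-C$ and have total
mass $O(\epsilon)$.

To prove this, let $y(x)=\|(1-P)\phi(x)\|$, and let $x_*\le\infty$ be the first
age at which $y^2=e^{-x}$. Up to $x_*$ no other pointer subspace can reach
threshold. Thus $y$ is continuous there and $\|\phi\|^2\le(1+1/Z)e^{-x}$.
Since an event at age $x$ removes $e^{-x}$, there are boundedly many events per
unit of age.

Cut the age interval at the events and at the integers. On each piece,
(\ref{leak}) shows that $y$ changes by at most $\sqrt\epsilon\,\|\phi\|$.
Summing a geometric series and using $y(0)=0$ gives
\begin{equation}\label{ybound}
y(x)\le C\sqrt\epsilon,\qquad
|y(x')^2-y(x)^2|\le C\epsilon e^{-x/2}\qquad(x\le x'\le x_*).
\end{equation}
It follows that $x_*\ge L-C_0$ for a constant $C_0$. Let $J$ be the largest
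index with $x_J\le L-C_0-1$.

For an event before $x_*$, conservation of measure reads
\begin{equation}\label{cons}
e^{-X_n}/Z+y(X_n)^2+\sum_{j<n}e^{-X_j}=1 .
\end{equation}
Subtracting consecutive equations and using (\ref{ybound}), we find
$e^{-X_{n+1}}-(1-Z)e^{-X_n}=O(\epsilon e^{-X_n/2})$. Factoring the difference
of squares gives
\[
e^{-X_{n+1}/2}=\sqrt{1-Z}\,e^{-X_n/2}+O(\epsilon),\qquad
e^{-X_1/2}=\sqrt Z+O(\epsilon).
\]
This recursion contracts, so $e^{-X_n/2}=e^{-x_n/2}+O(\epsilon)$. For $n\le J$
that is (\ref{shift}).

At least $J$ events do occur by age $L-C_0$. If only $n<J$ did, then at that
age (\ref{ybound}) and (\ref{cons}) would give
$\|P\phi\|^2=e^{-x_{n+1}}(1+O(\sqrt\epsilon))/Z$, which exceeds the threshold.
Finally, the measure left after the $J$th event is $(1-Z)e^{-X_J}/Z+\ell$.
Without leakage it is $(1-Z)e^{-x_J}/Z$. Their difference gives (\ref{late}),
completing the proof.

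A {\em family} is a child together with all its descendants. Measure time from
its birth. Let $s_i$ be the birth times of its members, $\nu_i$ their measures
(\ref{tail}), and $F(t)$ the number born by time $t$. As a bookkeeping device,
follow a line of descent which passes from each member to its $n$th child with
probability $e^{-X_n}$. The line visits member $i$ with probability
$e^{-s_i}$, and its successive births are at least $a$ apart. Therefore
\begin{equation}\label{dens}
\sum_{j\le s_i\le j+1}e^{-s_i}\le C\quad\mbox{for every $j$},\qquad
e^{-t}F(t)\le C .
\end{equation}

Without leakage,
$e^{-t}F(t)=\sum_{n\ge0}\int_{[0,t]}e^{-(t-s)}\nu_0^{*n}(ds)$. For irrational
$\alpha$ the measure $\nu_0$ is non-arithmetic, and the key renewal theorem [8]
says that this expression tends to $1/\bar x$.

\section{Illustration via a three-state model}

This section proves II. The mechanism is a resonance. A rational approximation
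to $\alpha$ with denominator near $Q$ gives a mode of the birth times with
frequency of order $Q$ and damping of order $Q^{-2}$. Leakage can drive that
mode at a rate of order $\epsilon Q$, and the two rates balance at
$Q\sim\epsilon^{-1/3}$.

Take pointer states $|1\rangle,|2\rangle,|3\rangle$, the record $R=P_1+P_2$,
and one initial sub-branch $\sqrt Z(|1\rangle+|3\rangle)$. Let
$U(t,s)=V(t)V(s)^{-1}$, where
\[
V(t)=\exp\bigl(\zeta(t)|2\rangle\langle1|-\overline{\zeta(t)}\,|1\rangle\langle2|\bigr),
\qquad \zeta(t)=\eta e^{i\Omega t}(1+\kappa e^{i\omega t}).
\]
Here $\Omega=2\pi/b$, $\eta=\sqrt\epsilon/3$ and $0\le\kappa\le1/2$. Since
$\|U-1\|\le3\eta$, (\ref{leak}) holds. Also
$\|H\|\le|\dot\zeta|\le C\eta(1+\kappa\omega)$.

The events inside and outside $R$ proceed independently, each set as in a
family born at $t=0$. Call the two family sizes $F$ and $F_3$, so that
$N_R=F-1$ and $N=F+F_3-1$. The second family has no leakage, so
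$e^{-t}F_3\to1/\bar x$. With (\ref{dens}) this gives
\begin{equation}\label{Xi}
\limsup|\Delta_R|\ge c\,\Xi,\qquad
\Xi:=\limsup_{t\to\infty}|e^{-t}F(t)-1/\bar x| .
\end{equation}

We first choose the frequency. Let $Q\to\infty$ as $\epsilon\to0$, subject to
$Q^2\epsilon L\le1$. By Dirichlet's theorem there is $1\le k\le Q$ with
$2\pi k\alpha\equiv\vartheta\pmod{2\pi}$ and $|\vartheta|\le2\pi/Q$.
Irrationality forces $k\to\infty$. Put $\omega_0=k\Omega$ and
$\ell_0=\eta^2|e^{2\pi i\alpha}-1|^2$, and define $\omega$ by
\[
\vartheta+(\omega-\omega_0)\bar x+\omega\ell_0(1+\kappa^2)=0 .
\]
Then $\omega-\omega_0=O(1/Q)$ and $\omega\le CQ$. Modulo $2\pi$ we have
$\omega x_n\equiv\vartheta+(\omega-\omega_0)x_n=O(n/Q)$. With the convention
$\hat\nu(\omega)=\int e^{i\omega x}\nu(dx)$, Taylor expansion gives
\begin{equation}\label{nu0}
\hat\nu_0(\omega)=1-i\omega\ell_0(1+\kappa^2)+\rho,\qquad \rho=O(Q^{-2}).
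\end{equation}

Next we find $\ell$ for a child born in $|1\rangle$ at time $s$, taking
$\phi(0)=|1\rangle$ and $X_0=x_0=0$. Between consecutive events,
\[
U=1+\Delta\zeta\,|2\rangle\langle1|-\overline{\Delta\zeta}\,|1\rangle\langle2|
+O(\eta^2),
\]
where $\Delta\zeta$ is the increment of $\zeta$. The amplitude on $|2\rangle$
is $O(\eta)$, so the amplitude on $|1\rangle$ just after the $j$th event is
$(1-Z)^{j/2}+O(\eta^2)$ for $j\le J$. Since $\|\phi\|$ decreases geometrically,
\[
\langle2|\phi(X_J)\rangle=\sum_{j=0}^{J-1}(1-Z)^{j/2}
\bigl[\zeta(s+X_{j+1})-\zeta(s+X_j)\bigr]+O(\eta^2).
\]
By (\ref{shift}), replacing each $X_j$ by $x_j$ costs
$O(\eta Q\epsilon L)=O(\eta/Q)$. For $j\ge1$ we have
$e^{i\Omega x_j}=e^{2\pi i\alpha}$ and $e^{i\omega x_j}=1+O(j/Q)$. The
amplitude is therefore
\[
\eta e^{i\Omega s}\bigl[(e^{2\pi i\alpha}-1)(1+\kappa e^{i\omega s})+O(1/Q)\bigr].
\]
For a child born in $|2\rangle$ the same calculation applies with
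$-\bar\zeta$ in place of $\zeta$. Every member of the family thus has
\begin{equation}\label{ell}
\ell_i=\ell_0(1+\kappa^2+2\kappa\cos\omega s_i)+O(\epsilon/Q).
\end{equation}

Since $\nu_i$ and $\nu_0$ both have mass one, (\ref{shift}) and (\ref{late})
give $\sum_{n\le J}e^{-x_n}d_n=\ell_i+O(\epsilon^{3/2})$. Expand
$e^{(i\omega-1)X_n}$ about $x_n$ for $n\le J$, and bound the late atoms by
their mass. This yields
\[
\hat\nu_i(\omega)-\hat\nu_0(\omega)=i\omega\ell_i+
O\bigl(\epsilon+\omega\epsilon/Q+\omega\epsilon^{3/2}+\omega^2\epsilon^2L\bigr)
=i\omega\ell_i+O(\epsilon).
\]
Together with (\ref{nu0}) and (\ref{ell}), we obtain, uniformly in $\kappa$,
\begin{equation}\label{nui}
\hat\nu_i(\omega)-1=\rho+2i\omega\kappa\ell_0\cos\omega s_i+O(\epsilon).
\end{equation}

Multiply (\ref{nui}) by $e^{(i\omega-1)s_i}$ and sum over $s_i\le T$. On the
left each member contributes the terms of its children minus its own term.
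Only the founder and the children born after $T$ survive the cancellation.
Each of these has total weight one, so the sum has modulus at most 2.

By (\ref{dens}) there is a sequence $T\to\infty$ along which the limits
\[
\beta_j=\lim T^{-1}\sum_{s_i\le T}e^{(ij\omega-1)s_i},\qquad j=0,1,2,
\]
exist. They satisfy
\begin{equation}\label{balance}
\rho\beta_1+i\omega\kappa\ell_0(\beta_0+\beta_2)=O(\epsilon).
\end{equation}
Along the same sequence, the time average of $e^{ij\omega t}e^{-t}F(t)$ is
$\beta_j/(1-ij\omega)$. Hence $|\beta_0-1/\bar x|\le\Xi$ and
$|\beta_1|,|\beta_2|\le C\omega\Xi$.

Either $\Xi\ge c/\omega$, or else $|\beta_0+\beta_2|\ge1/(2\bar x)$. In the
second case suppose $\kappa\omega_0\ge\Lambda$, with $\Lambda$ a sufficiently
large constant. Then the right side of (\ref{balance}) can be absorbed, leaving
$\omega\kappa\epsilon\le C\omega\Xi/Q^2$. In both cases
\[
\Xi\ge c\min(1/Q,\ \kappa\epsilon Q^2).
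\]
The choice $\kappa=1/2$, $Q=\epsilon^{-1/3}$ proves II(a). The choice
$\kappa=\Lambda/\omega_0$, $Q=(\epsilon L)^{-1/2}$ gives $\|H\|^2\le C\epsilon$
and $\Xi\ge c(\epsilon/L)^{1/2}$. Rescaling $\epsilon$ by a constant proves
II(b).

For II(c) take $\kappa=0$, so that $\ell_i=\ell_0+O(\epsilon^{3/2}L^{1/2})$. By
(\ref{tail}) with $K=3$, the integral of $|x-L|$ over the late atoms is
$O(\epsilon)$. Equations (\ref{shift}) and (\ref{late}) then show that $\nu_i$
has mean
\[
\bar x_i=\bar x+\ell_0L+O(\epsilon).
\]
The sum $\sum_{s_i\le T}e^{-s_i}\bar x_i$ is the expected time of the first
birth after $T$ on the line of descent. By (\ref{tail}) and (\ref{dens}) it
equals $T+O(1)$. Every limiting time average of $e^{-t}F$ is therefore
$1/\bar x-\ell_0L/\bar x^2+O(\epsilon)$, a deficit of order $\epsilon L$.

To make the Hamiltonian constant, put $G(t)=e^{i\Omega tP_2}$ and
$H_0=\Omega V(0)P_2V(0)^{-1}$. Then $U(t,s)=G(t)e^{-iH_0(t-s)}G(s)^{-1}$. Since
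$G$ commutes with the pointer projectors, $H_0$ produces the same events as
$U$. Its commutators with those projectors are $O(\eta)$. After the same
rescaling of $\epsilon$, this proves II(c).

\section{General dynamics with small leakage}

To prove I, we solve the unperturbed renewal equation for a smoothed count and
use the solution as a test function on the true family.

Let $\chi$ be a fixed smooth nondecreasing function, zero for $x\le0$ and one
for $x\ge1$. For $0<\lambda\le1$ put
\[
f(x)=e^{-x}\chi(x/\lambda),\qquad
c_\lambda=\frac1{\bar x}\int f=\frac1{\bar x}+O(\lambda),\qquad
\|g\|_*=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|g| .
\]
{\em If $\alpha$ is badly approximable, there is a function $u=c_\lambda\chi+g$
with}
\begin{equation}\label{test}
u-u*\nu_0=f,\qquad \|g\|_*\le\frac C\lambda,\qquad
\|g'\|_*\le\frac C{\lambda^2},\qquad |g(x)|\le\frac C{\lambda|x|}.
\end{equation}

To construct it, note that $f_1=f-c_\lambda(\chi-\chi*\nu_0)$ is a Schwartz
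function of integral zero. Define
\[
\hat g=\frac{\hat f_1}{1-\hat\nu_0}
=\frac{(1-(1-Z)e^{ib\omega})\hat f_1(\omega)}{D(\omega)},\qquad
D(\omega)=1-Ze^{ia\omega}-(1-Z)e^{ib\omega}.
\]
For irrational $\alpha$ the only real zero of $D$ is a simple one at the
origin, so $\hat g$ is smooth. Integration by parts gives
\[
|\hat f_1|+|\hat f_1'|\le C(1+|\omega|)^{-1}(1+\lambda|\omega|)^{-3}.
\]
Use a smooth partition of unity, made of translates of one function, to divide
$\hat g$ into pieces $\hat g_k$ supported in
$I_k=\{|b\omega-2\pi k|\le3\pi/2\}$.

On $I_k$ let $v_b=b\omega-2\pi k$, and let $v_a\in[-\pi,\pi]$ be $a\omega$
modulo $2\pi$. Since $2\pi k\alpha\equiv v_a-\alpha v_b$,
\[
|D|\ge{\rm Re}\,D\ge c(v_a^2+v_b^2)\ge c\,\delta_k^2 .
\]
Where $|D|$ is small we have $|v_a|,|v_b|\le1$. That region consists of
boundedly many intervals, on each of which $-{\rm Im}\,D$ has derivative at
least $h(Z)\cos1$. So the part of $I_k$ where $|D|\le z$ has length at most
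$Cz$. Integrating over these level sets gives, for $k\ne0$,
\[
\int_{I_k}|D|^{-2}\le C\delta_k^{-2},\qquad \int_{I_k}|D|^{-4}\le C\delta_k^{-6}.
\]
With $A_k=|k|^{-1}(1+\lambda|k|)^{-3}$ we have $|\hat g_k|\le CA_k/|D|$ and
$|\hat g_k'|\le CA_k/|D|^2$. Plancherel's theorem and Fourier inversion yield
\[
\|g_k\|_2\le CA_k\delta_k^{-1},\qquad \|xg_k\|_2\le CA_k\delta_k^{-3},\qquad
\sup|xg_k|\le CA_k\delta_k^{-2}.
\]
The Cauchy--Schwarz inequality, applied separately inside and outside
$|x|\le\delta_k^{-2}$, gives $\|g_k\|_1\le CA_k\delta_k^{-2}$. Because $I_k$
has fixed length, $g_k$ is unchanged by convolution with $e^{-2\pi ikx/b}$
times a fixed Schwartz function. Hence
\[
\|g_k\|_*\le CA_k\delta_k^{-2},\qquad \|g_k'\|_*\le C|k|A_k\delta_k^{-2}.
\]
For $k=0$ all these quantities are $O(1)$, since $\hat g_0$ and $\hat g_0'$ are
bounded uniformly in $\lambda$.

If $\alpha$ is badly approximable, the points $k\alpha$ with $|k|\le Q$ are
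separated by $c/Q$ modulo one. Thus $\sum_{0<|k|\le Q}\delta_k^{-2}\le CQ^2$.
Summing over dyadic ranges of $k$ gives $\sum A_k\delta_k^{-2}\le C/\lambda$
and $\sum|k|A_k\delta_k^{-2}\le C/\lambda^2$. This proves (\ref{test}).

Now take any family. The sum $\sum_ie^{-s_i}u(t-s_i)$ converges absolutely by
(\ref{dens}). Grouping all members except the founder by their parents gives
\[
u(t)=\sum_ie^{-s_i}(u-u*\nu_i)(t-s_i).
\]
With (\ref{test}) this becomes the exact identity
\begin{equation}\label{duhamel}
e^{-t}\sum_i\chi\Bigl(\frac{t-s_i}\lambda\Bigr)
=u(t)+\sum_ie^{-s_i}\bigl(u*(\nu_i-\nu_0)\bigr)(t-s_i).
\end{equation}
No relation between the different $\nu_i$ has been assumed. We bound the last
sum in three parts, using (\ref{dens}) each time to sum over $i$.

First consider $g$ against the atoms with $n\le J$. By (\ref{shift}),
\[
|e^{-X_n}g(z-X_n)-e^{-x_n}g(z-x_n)|\le
C\epsilon e^{-x_n/2}\sup_{|x-x_n|\le1}(|g|+|g'|)(z-x).
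\]
These terms contribute at most $C\epsilon(\|g\|_*+\|g'\|_*)$.

Next consider $g$ against the late atoms. They lie beyond $L-C$, and by
(\ref{tail}) and (\ref{late}) they put mass at most $C\min(\epsilon,Ke^{-j})$
in $[j,j+1]$. They contribute at most $C\epsilon\|g\|_*\ln K$.

Finally, $(\chi*(\nu_i-\nu_0))(z)$ vanishes for $z<0$. For $z\ge0$ we may
replace $\chi$ by $\chi-1$, since the two measures have equal mass. Only atoms
beyond $z-1$ then matter, and the same estimates bound the result by
$C\epsilon e^{-z/2}+C\min(\epsilon,Ke^{-z})$. This part contributes at most
$C\epsilon\ln(K/\epsilon)$.

For $t\ge1$, then, the left side of (\ref{duhamel}) differs from $c_\lambda$ by
at most
\begin{equation}\label{errors}
|g(t)|+C\epsilon\bigl[\|g'\|_*+\|g\|_*\ln K+\ln(K/\epsilon)\bigr].
\end{equation}
The count $F(t)$ lies between the smoothed counts at $t$ and $t+\lambda$.
Choose $\lambda=E+t^{-1/2}$, where $E=\epsilon^{1/3}+(\epsilon\ln K)^{1/2}$. By
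(\ref{test}), every term in (\ref{errors}) is $O(\lambda)$, so
\begin{equation}\label{family}
e^{-t}F(t)=Z/h(Z)+O(E+t^{-1/2}).
\end{equation}
If $\lambda>1$ or $\epsilon$ is not small, this already follows from
(\ref{dens}).

It remains to add up the families founded by the children of the initial
sub-branches. Each lies wholly in $R$ or wholly in $1-R$. The measure still
held by the initial sub-branches at time $t_1$ is at most
$N(0)Ke^{-t_1}\le CWKe^{-t_1}$. In particular, the birth measures $Ze^{-s}$ of
the founders in $R$ add up to $W_R$. Take $t_1=(t+\ln K)/2$. Apply
(\ref{family}) to families founded by $t_1$, and (\ref{dens}) to the others.
The result is
\[
e^{-t}N_R(t)=W_R/h(Z)+W\cdot O\bigl(E+(t-\ln K)^{-1/2}\bigr).
\]
Dividing by the same formula for $R=1$ proves (\ref{main}), which is trivial
when its right side exceeds one.

For general irrational $\alpha$, keep only the pieces $g_k$ with $|k|\le k_0$.
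Then $g$ is a Schwartz function, and $u-u*\nu_0$ differs from $f$ by a
high-frequency part of $f_1$. That part tends to zero in $\|\cdot\|_*$ as
$k_0\to\infty$. Given $\lambda$, choose $k_0$ so that its norm is below
$\lambda$. By (\ref{dens}) it adds only $O(\lambda)$ to (\ref{errors}). Summing
over families as before,
\[
\limsup_{t\to\infty}|\Delta_R(t)|\le C\lambda+C_\lambda\,\epsilon\ln(K/\epsilon),
\]
where $C_\lambda$ depends only on $\lambda$ and $Z$. Letting first
$\epsilon\ln K$ and then $\lambda$ tend to zero completes the proof of I.

\section{Branching laws for arbitrary Hamiltonians}

I now drop (\ref{leak}) altogether. The dynamics need only preserve the record,
and the initial state may be any finite set of nonzero sub-branches below
threshold.

For a sub-branch let $m=e^t\|\psi\|^2$ be its scaled measure, and let
$r=\max_\gamma\|P_\gamma\psi\|^2/\|\psi\|^2$. A {\em threshold law} is a pair
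of continuous functions on $(0,1]$, with $\mu(r)>0$ and $0<p(r)<r$, such that
$\mu(r)$ is nonincreasing and $r\mu(r)$ is nondecreasing. When $m$ reaches
$\mu(r)$, algorithm (\ref{rule}) acts on the first pointer subspace attaining
the maximum, with $Z$ replaced by $p(r)/r$. The child thus takes a fraction
$p(r)$ of the whole measure. Weissman's law is $\mu=1/r$, $p=Zr$.

The monotonicity conditions ensure that neither product starts above threshold.
The child has scaled measure $p\mu(r)<r\mu(r)\le\mu(1)$. The parent's new values
obey $m'<\mu(r)$ and $r'm'\le r\mu(r)$. The first inequality gives $m'<\mu(r')$
if $r'\le r$, and the second gives $m'\le\mu(r')$ if $r'>r$. Equality requires
a tie for the maximum, in which case another event follows at once.

Since $r\ge1/K$, all scaled measures stay between two positive constants. Thus
only finitely many events occur in a finite time. Constants may now depend on
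the law, on $K$ and on the initial measures, but not on $U$. Define
\[
\sigma(r)=\mu(r)\,h(p(r)),\qquad
\overline N_R(T)=\frac1T\int_0^Te^{-t}N_R(t)\,dt ,
\]
and write $\overline N$ for the case $R=1$. An event at time $t$ increases the
entropy $-\sum_i\|\psi_i\|^2\ln\|\psi_i\|^2$ by $\sigma(r)e^{-t}$.

\medskip\noindent{\bf III.} {\em A threshold law gives
$\overline N_R/\overline N\to W_R/W$ for every system, dynamics, initial state
and record if and only if $\sigma$ is constant. In that case
$\overline N_R(T)=W_R/\sigma+O(1/T)$, uniformly in the dynamics.}

\medskip
The proof uses the chain rule for entropy on a tree, familiar from source
coding. Put
\[
S_R(t)=-\sum_i\|R\psi_i\|^2\ln\|\psi_i\|^2 .
\]
The bounds on scaled measures give $S_R(t)=W_Rt+O(1)$. Ordinary evolution
leaves $S_R$ unchanged. An event on a sub-branch lying in $R$ adds
$\sigma(r)e^{-t}$, and one on a sub-branch lying in $1-R$ adds nothing.

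Only the initial sub-branches can lie in neither subspace. An event on one of
them adds $O(e^{-t})$ to $S_R$ and removes at least $ce^{-t}$ of its measure,
so all such events together contribute $O(1)$. We obtain the sum rule
\begin{equation}\label{sumrule}
\sum_{\substack{\text{births in }R\\ \text{at times }t\le T}}\sigma(r)e^{-t}
=W_RT+O(1).
\end{equation}
The same sum without the factor $\sigma(r)$ equals $T\overline N_R(T)+O(1)$, by
direct integration. This proves sufficiency.

For necessity, fix $0<r<1$. Choose a diagonal density matrix $\varrho$ on a
finite register, whose largest eigenvalue is $r$ and is simple. The basis
states of the register define the pointer subspaces. Start the register, and
each of a sequence of ancillas, in the state $\varrho$, purified by inert
partners. During the $n$th time interval of length $\delta$, let $H$ be
$\pi/(2\delta)$ times the swap of the register with ancilla $n$. This is the
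partial-swap reservoir of [14].

The state $\varrho\otimes\varrho$ of the register and current ancilla is
stationary. An event changes it, on either product, to $\varrho'\otimes\varrho$
with $\varrho'$ diagonal. Since $\varrho'$ commutes with $\varrho$, the
following swaps move the register through convex combinations of the two.
Within time $2\delta$ it is again in the state $\varrho$, uncorrelated with the
unused ancillas.

Along the way the threshold is at least $\min(\mu(r),\mu(r'))$, where $r'$ is
the largest eigenvalue of $\varrho'$. Each product starts strictly below this
value, because there was no tie. For small $\delta$, therefore, no event
intervenes, and every event occurs with the register in the state $\varrho$.
Let $R$ be this whole system, and adjoin one static pointer state carrying a
second sub-branch. By (\ref{sumrule}) the two averaged counts tend to
$W_R/\sigma(r)$ and $(W-W_R)/\sigma(1)$. The Born rule requires
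$\sigma(r)=\sigma(1)$, which proves III.

For Weissman's law $\sigma(r)=h(Zr)/r$, which is not constant. For $Z\le1/2$
there are two simple repairs. One may keep the trigger $M_\gamma=1$ and define
$p\le1/2$ by
\[
h(p(r))=r\,h(Z).
\]
Or one may keep the fraction $Z$ and use $\mu(r)=h(Z)/h(Zr)$. Concavity of $h$
shows that both are threshold laws. Both agree with (\ref{rule}) on a
sub-branch lying in one pointer subspace.

No law in this class can dispense with the time average. Since $p(r)\to0$ as
$r\to0$, there is an $r$ for which $\ln p/\ln(1-p)$ is rational. In the
reservoir model all events then fall on a lattice of times. Take two copies of
that model as the two outcomes, with initial measures which make the lattices
disjoint. If the ratio of the counts had a positive finite limit, the relative
jumps of each count would tend to zero, contradicting exponential growth.

Convergence without averaging can be obtained outside the class. Let $Y$ be a
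self-adjoint pointer observable with any spectrum, for example
$\sum_\gamma\gamma P_\gamma$. Give each sub-branch its own threshold
$\theta\in(1,2]$. When $e^t\|\psi\|^2$ reaches $\theta$, let $\xi$ be the
smallest median of $Y$ in the state $\psi$. Put
$B={\bf 1}(Y<\xi)+z\,{\bf 1}(Y=\xi)$, with $z\in[0,1]$ chosen so that
$\langle\psi|B|\psi\rangle=\|\psi\|^2/2$. Replace the sub-branch by two with
orthogonal labels:
\begin{equation}\label{half}
(\psi,\theta)\ \to\ \Bigl(\sqrt B\,\psi,\ \frac{\theta+1}2\Bigr),\quad
\Bigl(\sqrt{1-B}\,\psi,\ \frac{\theta+2}2\Bigr).
\end{equation}
On an eigenvector of $Y$ this divides the state just as (\ref{rule}) does with
$Z=1/2$. The law is deterministic, and refers only to the sub-branch on which
it acts. Division at the median is borrowed from Horstein's feedback code [15],
and the rule for $\theta$ is a form of van der Corput's binary sequence [16].

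\medskip\noindent{\bf IV.} {\em Under (\ref{half}), let $R={\bf 1}(Y\le y_0)$
commute with the otherwise arbitrary dynamics. For all initial measures and
thresholds, and all $t\ge0$,}
\[
|N(t)-We^t|<N(0),\qquad |\Delta_R(t)|\le\frac{N(0)\,(5+t/\ln2)}{N(t)} .
\]

To prove this, take any sub-branch, of measure $w$ and threshold $\theta$. By
induction its descendants of generation $n$ have measure $2^{-n}w$ and
thresholds
\[
2^{-n}(\theta+j),\qquad j=2^n-1,\ldots,2^{n+1}-2,
\]
each value occurring once. The sub-branch and its descendants therefore undergo
exactly one event at each of the times given by $we^t=\theta+j$,
$j=0,1,2,\ldots$, whatever the Hamiltonian. Their number at time $t$ is
$1+\#\{j\ge0:\theta+j\le we^t\}$, which differs from $we^t$ by less than one.
Summing over the initial sub-branches gives the first inequality.

Since $B$ commutes with $R$, the measure $W_R$ is conserved. Call a sub-branch
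mixed if it lies in neither $R$ nor $1-R$. An unmixed sub-branch has unmixed
products. A mixed one has at most one mixed product: the first product lies in
$R$ if $\xi\le y_0$, and the second lies in $1-R$ otherwise.

Each initial sub-branch thus has at most one mixed line of descent. Its measure
starts below 2 and halves at each event, while every threshold exceeds 1. So
the line has had at most $2+t/\ln2$ events by time $t$. Each event sheds an
unmixed sub-branch, whose progeny contributes less than 1 to $|N_R-W_Re^t|$.
The end of the line contributes less than 2. Hence
\[
|N_R(t)-W_Re^t|\le N(0)(4+t/\ln2).
\]
Combining this with the first inequality proves IV.

\section{Remaining problems}

The exponent $1/3$ is sharp for the leakage condition (\ref{leak}). For the
stronger commutator condition (\ref{comm}), I and II place the exponent between
$1/3$ and $1/2$, and I have not determined it. I also do not claim that the
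dependence on $K$ in (\ref{main}) is optimal.

Results I--III use one finite orthogonal set of pointer subspaces. Entangled
and identical particles are allowed, since nothing is assumed about the
structure inside those subspaces. The overlapping Gaussian pointers and the
separate single-particle pointers of [1] are not covered. Result IV allows a
continuous spectrum, but the record must be a cut in the values of $Y$.

As in [1], the pointer operators and the equal weighting of sub-branches are
assumed. The weights $W_R$ are those of the state when the record is complete,
including any earlier anomalous decoherence. None of these laws is
relativistic, and I have not excluded the signalling to which non-linear
dynamics is prone [17].

\section{Conclusion: comparison with related ideas and possible tests}

Weissman's proposal survives weak ordinary dynamics. The errors do not
accumulate, and the transient is bounded by the $t^{-1/2}$ law which his
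simulations suggested. The remaining error can nevertheless be far larger than
the leakage which causes it. The original law thus has a definite signature:
weak modulation at a frequency set by a rational approximation to $\alpha$
makes the fraction of worlds showing an already recorded outcome oscillate,
while its measure stays fixed.

Unlike the cutoff models [5, 6], the laws in III and IV discard no measure and
allow unrelated dynamics on the different outcomes. Unlike equal-norm counting
[4], they start from sub-branches of arbitrary measures and reach the Born
ratios dynamically. In IV the error falls exponentially in time, to within a
logarithm of the $1/N$ resolution of a count of $N$ worlds, and no condition on
the size of the commutators is needed.

\vskip24pt
\noindent{\Large\bf References}

\begin{enumerate}
\item M. B. Weissman, {\em Found. Phys. Lett.} {\bf 12} (1999) 407;
arXiv:quant-ph/9906127.
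\item N. Graham, in {\em The Many-Worlds Interpretation of Quantum Mechanics},
B. DeWitt and N. Graham, Eds. (Princeton U., Princeton, 1973).
\item D. Wallace, {\em The Emergent Multiverse} (Oxford U., Oxford, 2012).
\item S. Saunders, {\em Proc. R. Soc. A} {\bf 477} (2021) 20210600.
\item R. Hanson, {\em Found. Phys.} {\bf 33} (2003) 1129; {\em Proc. R. Soc. A}
{\bf 462} (2006) 1619.
\item M. Weidner, arXiv:2504.06495.
\item S. Kakutani, in {\em Measure Theory}, Lecture Notes in Mathematics
{\bf 541} (Springer, Berlin, 1976) p. 369.
\item W. Feller, {\em An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Ch. XI.
\item S. Janson, {\em Theor. Comput. Sci.} {\bf 416} (2012) 33;
arXiv:0912.2174.
\item M. Drmota and M. Infusino, {\em Unif. Distrib. Theory} {\bf 7} (2012) 75.
\item J.-B. Boyer, arXiv:1506.07625.
\item M. Pollicott and B. Sewell, arXiv:2103.10235.
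\item P. Jagers, {\em Branching Processes with Biological Applications}
(Wiley, London, 1975).
\item V. Scarani, M. Ziman, P. \v{S}telmachovi\v{c}, N. Gisin, and V.
Bu\v{z}ek, {\em Phys. Rev. Lett.} {\bf 88} (2002) 097905.
\item M. Horstein, {\em IEEE Trans. Inf. Theory} {\bf 9} (1963) 136.
\item J. G. van der Corput, {\em Proc. Akad. Wet. Amsterdam} {\bf 38} (1935)
813.
\item N. Gisin, {\em Phys. Lett. A} {\bf 143} (1990) 1.
\end{enumerate}

\end{document}
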